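\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Smin}{S_{\min}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Non-Additivity of Weyl Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider quantum channels that apply a random time-frequency shift to their input. These so-called Weyl channels include the Pauli channels on $n$ qubits and the additive classical noise channels of quantum optics. Additivity of the minimum output entropy fails for general channels, but holds for several important Weyl channels, and its status for the class as a whole has been open. We show that it fails by an arbitrarily large amount: for every $\Delta$ there is a Pauli channel $\Phi$ with $\Smin(\Phi\otimes\Phi)\le 2\Smin(\Phi)-\Delta$. The classical capacity of this channel exceeds its Holevo information by at least $\Delta/2$ bits. Equally large violations occur for a single qudit, and for a single bosonic mode whose noise is a finite mixture of Gaussians. The proof treats the question as an operator identification problem. We construct a random shift that can be identified from its response to \emph{every} probing signal, whereas two independent copies of it are confused with each other under a suitable entangled probing signal.
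\end{abstract}

\section{Introduction}

A basic question in quantum information theory is whether entanglement between channel uses helps to transmit classical information. The rate achievable with unentangled inputs is the Holevo information $\chi(\Phi)$ of the channel $\Phi$, and the capacity is $C(\Phi)=\lim_m\chi(\Phi^{\otimes m})/m$ \cite{holevo,sw}. Hastings \cite{hastings} proved that $C(\Phi)>\chi(\Phi)$ is possible, using channels built from Haar-distributed unitaries. His result does not say whether the same effect occurs for the structured noise models that are used in practice. This paper answers the question for the channels
\begin{equation}\label{eq:channel}
\Phi_\mu(\rho)=\int \pi(z)\,\rho\,\pi(z)^H\,d\mu(z),
\end{equation}
where $\pi(z)$ is a time-frequency shift and $\mu$ is a probability measure. They are called Weyl channels, and they are the quantum counterpart of delay-Doppler channels with uncorrelated scattering. On $n$ qubits they are the Pauli channels, the standard noise model of quantum error correction. On $L^2(\mathbb R)$ they describe a bosonic mode subject to additive classical noise.

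For the best-known Weyl channels, entangled inputs are useless. King proved this for all single-qubit Pauli channels \cite{king1} and for the depolarizing channel in every dimension \cite{king2}. Giovannetti et al.\ \cite{ggch} proved it for a bosonic mode with isotropic Gaussian noise. Further families were treated by Fukuda and Holevo \cite{fh}, for the output $2$-norm, and by Amosov \cite{amosov}. To our knowledge, it has remained open whether additivity holds for all Weyl channels, and in particular for all Pauli channels.

\paragraph*{Contributions}
We show that the minimum output entropy of Pauli channels is not additive, and that there is no bound on the size of the violation. Two uses of the same channel suffice. It follows that the Holevo information does not approximate the capacity of Pauli channels to within any additive constant. We then carry the result over to a single qudit and to a single bosonic mode. In the bosonic case the noise can be taken to be a finite mixture of Gaussians, so that the additivity theorem of \cite{ggch} does not extend from Gaussian noise to Gaussian mixtures.

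\paragraph*{Relation to previous work}
Our passage from a qudit to a bosonic mode comes from the identification of sparse linear operators by Heckel and B\"olcskei \cite{hb}. Building on \cite{pw}, they use a weighted impulse train and the Zak transform to reduce a superposition of time-frequency shifts to a finite matrix, whose columns are the shifts of the weight vector. They then identify the active shifts by a subspace test of MUSIC type \cite{schmidt}, which succeeds because, for generic weights, inactive shifts stay outside the signal subspace. We use the same reduction in Section \ref{sec:zak}, and one step of Section \ref{sec:ident} resembles their test, with the quantifiers exchanged. In \cite{hb} the shifts are arbitrary and the probing signal is designed. Here the probing signal is arbitrary and the shifts are designed.

For general channels, Hastings's counterexample was simplified in \cite{asw}, and violations of almost one bit were obtained in \cite{bcn}. Collins \cite{collins} based a proof on Haagerup's inequality for free groups, and Collins and Youn \cite{cy} extended this method to products of free groups, in an infinite-dimensional commuting-operator setting. We also recall recent preprints that derive unbounded violations for general finite-dimensional channels from such constructions. Our claim of novelty therefore concerns the class \eqref{eq:channel}. The constructions just mentioned rely on generic or asymptotically free operators, whereas any two time-frequency shifts commute up to a phase.

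Several ingredients are borrowed. The maximally entangled input for two uses is due to Hayden and Winter \cite{hw}. Bounding the entropy of one use by a Hilbert--Schmidt estimate follows \cite{asw,collins}. Exchange symmetry was used for R\'enyi orders above two in \cite{ghp}. Sums of squared expectations of anticommuting and of general Pauli operators were studied in \cite{ww,ho}. That random commutation signs imitate freeness goes back to Speicher \cite{speicher}. Our matrix tail bound is the argument of Ahlswede and Winter \cite{aw}.

\paragraph*{Organization of the paper}
Section \ref{sec:problem} states the problem and Section \ref{sec:main} the results. In Section \ref{sec:ident} we construct shifts that every probing signal identifies. Section \ref{sec:pauli} deduces the result for Pauli channels, and Section \ref{sec:zak} treats a single qudit and a single mode. Two auxiliary lemmas are proved in the appendices.

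\paragraph*{Notation}
The superscript $H$ denotes the adjoint. Inner products are linear in the second argument. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. Logarithms are to base $2$. We write $S(\rho)=-\Tr\rho\log\rho$ for the von Neumann entropy and $H(p)$ for the Shannon entropy. On $\mathbb C^N$, with standard basis $\{e_u\}_{u\in\mathbb Z_N}$, we set $Te_u=e_{u+1}$ and $Me_u=e^{2\pi\ii u/N}e_u$.

\section{Problem statement}\label{sec:problem}

Let $G$ be one of the groups $\mathbb Z_2^n$, $\mathbb Z_N$, or $\mathbb R$. For $a\in G$ and a character $b$ of $G$, the time-frequency shift $\pi(a,b)$ acts on $L^2(G)$ by $(\pi(a,b)\psi)(t)=b(t)\psi(t-a)$. A \emph{Weyl channel on $G$} is a map of the form \eqref{eq:channel}, and a \emph{Pauli channel} is a Weyl channel on $\mathbb Z_2^n$. We call a unit vector $\psi$ a \emph{probing signal} and define
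\[
\Smin(\Phi)=\inf_\psi S\big(\Phi(\psi\psi^H)\big),\qquad
\gap(\Phi)=2\Smin(\Phi)-\Smin(\Phi\otimes\Phi).
\]
Product inputs show that $\gap(\Phi)\ge0$. The question is whether $\gap(\Phi)=0$ for all Weyl channels.

For finite $G$ we have $\chi(\Phi)=\log|G|-\Smin(\Phi)$. Indeed, the right-hand side is an upper bound for every channel, and it is attained by the uniform ensemble of all shifts of an optimal probing signal. The same formula applies to $\Phi\otimes\Phi$, which is a Weyl channel on $G\times G$. Hence
\begin{equation}\label{eq:cap}
C(\Phi)\ \ge\ \tfrac12\chi(\Phi\otimes\Phi)\ =\ \chi(\Phi)+\tfrac12\gap(\Phi).
\end{equation}

\subsection{Identifiability}

Suppose that $\Phi$ applies the unitary $U_x$ with probability $p_x$, where $x$ ranges over a finite set. If $A_\psi$ is the matrix with columns $\sqrt{p_x}\,U_x\psi$, then $\Phi(\psi\psi^H)=A_\psi A_\psi^H$. This operator has the same nonzero eigenvalues as the Gram matrix $\Theta(\psi)=A_\psi^HA_\psi$. Thus
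\begin{equation}\label{eq:gram}
S\big(\Phi(\psi\psi^H)\big)=S(\Theta(\psi)),\qquad
[\Theta(\psi)]_{x,y}=\sqrt{p_xp_y}\,\ip{U_x\psi}{U_y\psi}.
\end{equation}
The entropy takes its largest possible value $H(p)$ when the responses $U_x\psi$ are orthogonal, that is, when the shift can be identified without error from the response. A large minimum output entropy therefore asks for identification by every probing signal.

It is convenient to describe shifts through their commutation relations. A \emph{pattern} $(\Gamma,\varepsilon,p)$ consists of a finite set $\Gamma$, signs $\varepsilon_{gh}=\varepsilon_{hg}\in\{\pm1\}$ for distinct $g,h\in\Gamma$, and a probability vector $p$ on $\Gamma$ with positive entries. A \emph{representation} of the pattern is a family of Hermitian unitaries $\{W_g\}_{g\in\Gamma}$, on an arbitrary Hilbert space, with $W_gW_h=\varepsilon_{gh}W_hW_g$ for $g\ne h$.

\begin{definition}\label{def:ident}
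A pattern is \emph{$\eta$-identifiable} if, in every representation and for every probing signal $\psi$,
\begin{equation}\label{eq:ident}
\sum_{g\ne h}\sqrt{p_gp_h}\;|\ip{W_g\psi}{W_h\psi}|^2\le\eta .
\end{equation}
\end{definition}

Since the Hilbert space is arbitrary, the definition covers probing signals that are entangled with an auxiliary system.

\section{Main results}\label{sec:main}

We first recall the known positive result in finite dimensions.

\begin{theorem}[\cite{king1,king2}]\label{thm:king}
If $\Phi$ is a Pauli channel on one qubit, or a depolarizing channel in any dimension, then $\gap(\Phi)=0$.
\end{theorem}

Our main results show that Theorem \ref{thm:king} extends neither to many qubits nor to general Weyl channels on one system of large dimension.

\begin{theorem}\label{thm:pauli}
For every $\Delta>0$ there is a Pauli channel $\Phi$ with $\gap(\Phi)\ge\Delta$. In particular, $C(\Phi)\ge\chi(\Phi)+\Delta/2$.
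\end{theorem}
\begin{proof} See Section \ref{sec:pauli}. \end{proof}

\begin{theorem}\label{thm:single}
For every $\Delta>0$ there are Weyl channels with $\gap(\Phi_\mu)\ge\Delta$ of each of the following kinds:
\begin{enumerate}
\item[(a)] $G=\mathbb Z_N$ for some $N$;
\item[(b)] $G=\mathbb R$, with $\mu$ finitely supported;
\item[(c)] $G=\mathbb R$, with $\mu$ a finite mixture of isotropic Gaussian distributions of a common positive variance.
\end{enumerate}
\end{theorem}
\begin{proof} See Section \ref{sec:zak}. \end{proof}

The origin of the gap is simple. Under a maximally entangled probing signal, two uses of a Pauli channel reveal only the product of the two shifts. Shifts commute up to a phase, so the outcomes $(g,h)$ and $(h,g)$ give the same output state, and almost one bit of entropy is lost. The difficulty is to make sure that a single use loses much less than half a bit, whatever the probing signal. This is the content of the next result.

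\begin{theorem}\label{thm:ident}
For every $\eta>0$ there is an $\eta$-identifiable pattern with $\max_gp_g\le\eta$.
\end{theorem}
\begin{proof} See Section \ref{sec:ident}. \end{proof}

One such pattern gives a gap arbitrarily close to one bit. Larger gaps are obtained by combining patterns of rapidly increasing size.

\paragraph*{Scope}
The signs in Theorem \ref{thm:ident} are found by a probabilistic argument. The resulting dimensions are very large, and the gap is small compared with the number of qubits. Our results do not decide whether the regularized capacity $C$ is additive.

\section{Proof of Theorem \ref{thm:ident}}\label{sec:ident}

The pattern consists of $L$ levels of very different sizes. Shifts in the same level anticommute, so that each level contributes a bounded amount to \eqref{eq:ident}. The signs between levels are chosen so that a probing signal cannot make many levels contribute at once.

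\subsection{A single level}

Let $k$ be even, and let $\gamma_1,\dots,\gamma_k$ be pairwise anticommuting Hermitian unitaries. They generate a copy of the Clifford algebra $\mathcal C_k$, which is the algebra of all $2^{k/2}\times2^{k/2}$ matrices. The ordered products of distinct generators form a basis of $\mathcal C_k$, and the normalized trace $\tau$ vanishes on all of them except the identity. For a real antisymmetric $k\times k$ matrix $A$, put
\[
H_A=\frac{\ii}{k}\sum_{a\ne b}A_{ab}\,\gamma_a\gamma_b .
\]
Let $\mathcal A_k$ be the set of such matrices with $\|A\|\le1$. The following standard facts are proved in Appendix \ref{app:cliff}.

\begin{lemma}\label{lem:cliff}
\begin{enumerate}
\item[(i)] For all vectors $\varphi,\xi$, we have $\sum_a|\ip{\gamma_a\varphi}{\xi}|^2\le2\|\varphi\|^2\|\xi\|^2$.
\item[(ii)] $H_A$ is Hermitian and $\|H_A\|\le\|A\|$.
\item[(iii)] For every probing signal $\psi$ there is an $A\in\mathcal A_k$ with
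\[
\ip{\psi}{H_A\psi}=\frac1k\sum_{a\ne b}|\ip{\gamma_a\psi}{\gamma_b\psi}|^2 .
\]
\item[(iv)] For $A\in\mathcal A_k$ and $\delta>0$, the spectral projection $\Pi_A$ of $H_A$ onto the eigenvalues of modulus greater than $\delta$ satisfies $\tau(\Pi_A)\le2e^{-\delta^2k/4}$.
\end{enumerate}
\end{lemma}

By (iii) and (iv), a probing signal for which a level contributes substantially to \eqref{eq:ident} has a substantial component in a subspace of exponentially small relative dimension. These subspaces are described by fewer than $k^2$ parameters.

\subsection{Two levels and the subspace test}

\begin{lemma}\label{lem:test}
Fix $\delta\in(0,1)$ and $L\in\mathbb N$. For every sufficiently large power of two $k$, and every power of two $K$ with $k^4\le K\le k^{4^L}$, there is a matrix $s\in\{\pm1\}^{k\times K}$ with the following property. Let $\{\gamma_a\}_{a\le k}$ and $\{\gamma'_b\}_{b\le K}$ be two families of pairwise anticommuting Hermitian unitaries with $\gamma_a\gamma'_b=s_{ab}\gamma'_b\gamma_a$. Then
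\[
\|H_AH'_B\|\le3\delta\qquad\text{for all }A\in\mathcal A_k,\ B\in\mathcal A_K,
\]
where $H'_B$ is formed from the second family.
\end{lemma}

\begin{proof}
Choose the entries of $s$ independently and uniformly. Let $\alpha_b$ be the automorphism of $\mathcal C_k$ given by $\gamma_a\mapsto s_{ab}\gamma_a$. It depends only on the $b$th column of $s$, and for two families as in the statement it coincides with conjugation by $\gamma'_b$. Expanding in products of generators shows that
\begin{equation}\label{eq:twirl}
\mathbb E\,\alpha_b(Y)=\tau(Y)\,I\qquad\text{for every fixed }Y\in\mathcal C_k .
\end{equation}

Let $\mathcal N\subset\mathcal A_k$ be a $\delta$-net in operator norm with $|\mathcal N|\le(3/\delta)^{k^2}$. Label the indices $b$ by binary strings of length $\log K$, and let $\mathcal J$ be the family of the $2\log K$ index sets obtained by fixing one digit. For every ordered pair $b\ne c$ there is a $J\in\mathcal J$ with $b\in J$ and $c\notin J$.

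For $A\in\mathcal N$ and $J\in\mathcal J$, let $P_{A,J}\in\mathcal C_k$ be the projection onto the sum of the ranges of the projections $\alpha_b(\Pi_A)$, $b\in J$. We call its range the \emph{signal subspace}. By Lemma \ref{lem:cliff}(iv) and $K\le k^{4^L}$,
\begin{equation}\label{eq:small}
K\,\tau(P_{A,J})\le2K^2e^{-\delta^2k/4}\le1
\end{equation}
for large $k$.

\emph{Step 1: choice of $s$.} We claim that with positive probability
\begin{equation}\label{eq:test}
\Big\|\sum_{c\notin J}\alpha_c(P_{A,J})\Big\|\le k^3\qquad\text{for all }A\in\mathcal N,\ J\in\mathcal J .
\end{equation}
Fix $A$ and $J$, and condition on the columns of $s$ indexed by $J$. This fixes $P=P_{A,J}$. The projections $\alpha_c(P)$, $c\notin J$, are then independent, and \eqref{eq:twirl} gives
\[
\mathbb E\,e^{\alpha_c(P)}=\big(1+(e-1)\tau(P)\big)I .
\]
Let $Z=\sum_{c\notin J}\alpha_c(P)$. We apply the Golden--Thompson inequality $\tau(e^{Y+Y'})\le\tau(e^Ye^{Y'})$, valid for Hermitian $Y,Y'$, to one summand at a time. Together with \eqref{eq:small} this yields
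\[
\mathbb E\,\tau(e^Z)\le\big(1+(e-1)\tau(P)\big)^K\le e^2 .
\]
Since $e^{\|Z\|}\le2^{k/2}\tau(e^Z)$, Markov's inequality gives $\mathbb P(\|Z\|>k^3)\le2^{k/2}e^{2-k^3}$. The probability that \eqref{eq:test} fails is therefore at most
\[
(3/\delta)^{k^2}\cdot2\log K\cdot2^{k/2}e^{2-k^3},
\]
which tends to zero as $k\to\infty$, uniformly over the allowed $K$. Fix an $s$ that satisfies \eqref{eq:test}. This is a statement about the algebra $\mathcal C_k$, so it holds in every representation.

\emph{Step 2: the subspace test.} Let $A\in\mathcal N$, let $\varphi$ be a unit vector in the range of $\Pi_A$, and let $\xi$ be any unit vector. For $b\in J$, the response $\gamma'_b\varphi$ lies in the range of $\alpha_b(\Pi_A)$, and hence in the signal subspace. Lemma \ref{lem:cliff}(i), applied to the second family, gives for each $c\notin J$
\begin{align*}
\sum_{b\in J}|\ip{\gamma'_b\varphi}{\gamma'_c\xi}|^2
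&=\sum_{b\in J}|\ip{\gamma'_b\varphi}{P_{A,J}\gamma'_c\xi}|^2\\
&\le2\|P_{A,J}\gamma'_c\xi\|^2=2\ip{\xi}{\alpha_c(P_{A,J})\xi}.
\end{align*}
Summing over $c\notin J$ with the help of \eqref{eq:test}, and then over $J\in\mathcal J$, we obtain
\[
\sum_{b\ne c}|\ip{\varphi}{\gamma'_b\gamma'_c\xi}|^2\le4k^3\log K .
\]
Every $B\in\mathcal A_K$ has $\|B\|_F\le\sqrt K$. The Cauchy--Schwarz inequality thus gives
\[
\|\Pi_AH'_B\|\le\Big(\frac{4k^3\log K}{K}\Big)^{1/2}\le\delta
\]
for large $k$, where we used $k^3\le K^{3/4}$.

\emph{Step 3: arbitrary $A$.} Given $A\in\mathcal A_k$, choose $A_0\in\mathcal N$ with $\|A-A_0\|\le\delta$. By Lemma \ref{lem:cliff}(ii),
\[
\|H_AH'_B\|\le\|H_{A-A_0}\|+\|H_{A_0}(I-\Pi_{A_0})\|+\|\Pi_{A_0}H'_B\|\le3\delta .\qedhere
\]
\end{proof}

\subsection{Many levels}

Fix $L$ and $\delta$. Let $k_1$ be a large power of two and put $k_{l+1}=k_l^4$. Let $\Gamma$ be the disjoint union of sets $\Gamma_1,\dots,\Gamma_L$ with $|\Gamma_l|=k_l$, and set
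\[
p_g=\frac1{Lk_l}\qquad(g\in\Gamma_l).
\]
Within each level take $\varepsilon_{gh}=-1$. For $l<l'$, take the signs between $\Gamma_l$ and $\Gamma_{l'}$ from Lemma \ref{lem:test} with $(k,K)=(k_l,k_{l'})$.

Consider any representation and any probing signal $\psi$. For each level, Lemma \ref{lem:cliff}(iii) provides an operator $H_l$ such that the pairs inside that level contribute $\ip{\psi}{H_l\psi}/L$ to \eqref{eq:ident}. We have $\|H_l\|\le1$, and $\|H_lH_{l'}\|\le3\delta$ for $l\ne l'$. Hence $\|\sum_lH_l\|^2\le L+3\delta L^2$, and the pairs inside levels contribute at most $(1/L+3\delta)^{1/2}$ in total.

Next let $l<l'$. For each $g\in\Gamma_l$, Lemma \ref{lem:cliff}(i) gives $\sum_{h\in\Gamma_{l'}}|\ip{W_g\psi}{W_h\psi}|^2\le2$. The pairs between these two levels, in both orders, therefore contribute at most
\[
\frac{2\cdot2k_l}{L\sqrt{k_lk_{l'}}}\le\frac4L\,k_1^{-3/2}.
\]
Altogether, the left-hand side of \eqref{eq:ident} is at most
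\[
(1/L+3\delta)^{1/2}+2Lk_1^{-3/2}.
\]
Choosing first $L$ large and $\delta$ small, and then $k_1$ large, makes both this quantity and $\max_gp_g$ at most $\eta$. This proves Theorem \ref{thm:ident}. \qed

\subsection{Relation to sparse operator identification}

In \cite{hb}, the subspace test rests on the fact that an inactive shift of a generic weight vector does not belong to the span of the active ones. Inequality \eqref{eq:test} plays this role here. It says that the $K/2$ shifts of any unit vector by the indices outside $J$ place a total energy of at most $k^3$ in the signal subspace. Exact linear independence would not be enough for an entropy bound, and the analogue of the full-spark theorem used in \cite{hb} is Step 1. The test may fail for a few shifts, which can depend on the probing signal. The separation $K\ge k^4$ makes these exceptions negligible.

\section{Proof of Theorem \ref{thm:pauli}}\label{sec:pauli}

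\subsection{One channel use}

We first show that an identifiable pattern adds almost all of its entropy to any input of bounded rank.

\begin{lemma}\label{lem:gain}
Let $\{W_g\}$ represent an $\eta$-identifiable pattern, and let $\sigma$ be a density operator of rank at most $R$. Then
\[
S\Big(\sum_gp_gW_g\sigma W_g\Big)\ge S(\sigma)+H(p)-\log(1+4R\eta).
\]
\end{lemma}

\begin{proof}
Write $\sigma=\sum_a\lambda_a\varphi_a\varphi_a^H$ with orthonormal $\varphi_a$ and $\lambda_a>0$. The output has the same entropy as the Gram matrix $\Theta$ of the vectors $\sqrt{p_g\lambda_a}\,W_g\varphi_a$. The diagonal part $D$ of $\Theta$ has entries $p_g\lambda_a$, so that
\[
S(\Theta)=H(p)+S(\sigma)-\Tr\Theta(\log\Theta-\log D).
\]
The relative entropy is bounded by the sandwiched R\'enyi divergence of order two \cite{mdsft}:
\[
\Tr\Theta(\log\Theta-\log D)\le\log\Tr\big(\Theta D^{-1/2}\Theta D^{-1/2}\big).
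\]
The trace on the right equals
\begin{equation}\label{eq:renyi}
1+\sum_{a,b}\sqrt{\lambda_a\lambda_b}\sum_{g\ne h}\sqrt{p_gp_h}\,|\ip{W_g\varphi_a}{W_h\varphi_b}|^2 .
\end{equation}
Consider the sesquilinear map
\[
F(\varphi,\varphi')=\big((p_gp_h)^{1/4}\ip{W_g\varphi}{W_h\varphi'}\big)_{g\ne h}
\]
with values in Euclidean space. By \eqref{eq:ident}, $\|F(\psi,\psi)\|\le\sqrt\eta\,\|\psi\|^2$ for all $\psi$. The polarization identity then gives $\|F(\varphi,\varphi')\|\le2\sqrt\eta$ for unit vectors $\varphi,\varphi'$. Since $\sum_{a,b}\sqrt{\lambda_a\lambda_b}\le R$, the expression \eqref{eq:renyi} is at most $1+4R\eta$.
\end{proof}

Fix an integer $r\ge\Delta+3$. For $t=1,\dots,r$ in turn, set $R_t=\prod_{u<t}|\Gamma^{(u)}|$ and choose $\eta_t>0$ with
\begin{equation}\label{eq:etas}
\eta_t+2\log(1+4R_t\eta_t)\le2^{-t}.
\end{equation}
Then let $(\Gamma^{(t)},\varepsilon^{(t)},p^{(t)})$ be a pattern given by Theorem \ref{thm:ident} for $\eta=\eta_t$.

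From now on, $\Gamma$ denotes the disjoint union of the $\Gamma^{(t)}$, with $\varepsilon_{gh}=1$ whenever $g$ and $h$ belong to different patterns. For $x=(x_1,\dots,x_r)\in\prod_t\Gamma^{(t)}$, define
\begin{equation}\label{eq:composite}
p_x=\prod_tp^{(t)}_{x_t},\qquad U_x=W_{x_r}\cdots W_{x_1},\qquad
\Phi(\rho)=\sum_xp_xU_x\rho U_x^H .
\end{equation}
The channel $\Phi$ is a composition of $r$ stages. For a pure input, the state entering stage $t$ has rank at most $R_t$. Applying Lemma \ref{lem:gain} $r$ times shows that, in every representation and for every probing signal,
\begin{equation}\label{eq:h1}
S\big(\Phi(\psi\psi^H)\big)\ge h_1,\qquad
h_1:=\sum_t\Big(H(p^{(t)})-\log(1+4R_t\eta_t)\Big).
\end{equation}

We now realize the $W_g$ as time-frequency shifts. Order $\Gamma$, and let $\mathcal E$ be the set of pairs $(g,h)$ with $g<h$ and $\varepsilon_{gh}=-1$. Given integers $N_e\ge2$ for $e\in\mathcal E$, we work on $\bigotimes_{e\in\mathcal E}\mathbb C^{N_e}$ and let each $W_g$ be a tensor product. On the factor $e=(g,h)$,
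\begin{equation}\label{eq:realize}
W_g\text{ acts as }T,\qquad W_h\text{ acts as }M^{\lceil N_e/2\rceil},
\end{equation}
and all other members of the family act as the identity.

In this section we take $N_e=2$ for all $e$. Then $T$ and $M$ are anticommuting real symmetric Pauli matrices. Two distinct operators $W_g,W_h$ act nontrivially on exactly one common factor if $\varepsilon_{gh}=-1$, and on none otherwise. Thus \eqref{eq:realize} is a representation, $\Phi$ is a Pauli channel, and $\Smin(\Phi)\ge h_1$.

\subsection{Two channel uses}

Let $\Omega=\bigotimes_{e}2^{-1/2}(e_0\otimes e_0+e_1\otimes e_1)$ be the maximally entangled vector on two copies of the system. Each $W_g$ is a symmetric matrix, so
\begin{equation}\label{eq:ricochet}
(I\otimes W_g)\Omega=(W_g\otimes I)\Omega .
\end{equation}
It follows that
\begin{equation}\label{eq:swap}
(U_x\otimes U_y)\Omega=\Big(\prod_tW_{x_t}W_{y_t}\otimes I\Big)\Omega .
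\end{equation}
Up to a phase, the right-hand side depends only on the unordered pairs $\{x_t,y_t\}$, $t=1,\dots,r$. The entropy of a mixture of pure states is at most the entropy of the mixing distribution. For independent $X,Y$ with distribution $p^{(t)}$, the unordered pair $\{X,Y\}$ has entropy $2H(p^{(t)})-\mathbb P(X\ne Y)$, and $\mathbb P(X=Y)\le\eta_t$. Hence
\begin{equation}\label{eq:h2}
\Smin(\Phi\otimes\Phi)\le h_2,\qquad h_2:=\sum_t\big(2H(p^{(t)})-1+\eta_t\big).
\end{equation}
By \eqref{eq:etas},
\begin{equation}\label{eq:final}
2h_1-h_2\ge r-1\ge\Delta+2 .
\end{equation}
This proves the bound on $\gap(\Phi)$. The statement about capacity follows from \eqref{eq:cap}. \qed

\section{Proof of Theorem \ref{thm:single}}\label{sec:zak}

We keep the patterns and the constants $h_1,h_2$ of Section \ref{sec:pauli}.

\subsection{Cyclic groups}

In \eqref{eq:realize}, take the $N_e$ to be distinct odd primes, and put $N=\prod_eN_e$. The isomorphism $\prod_e\mathbb Z_{N_e}\cong\mathbb Z_N$ takes translations to translations and characters to characters. Thus \eqref{eq:composite} defines a Weyl channel $\Phi_N$ on $\mathbb Z_N$. We let $\min_eN_e\to\infty$ and estimate one and two uses of $\Phi_N$.

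On a factor of dimension $n=N_e$ we have $M^{(n+1)/2}T=-e^{\pi\ii/n}\,TM^{(n+1)/2}$. The commutation phases therefore converge to the signs $\varepsilon_{gh}$. The next lemma, proved in Appendix \ref{app:limit}, shows that this is enough to retain \eqref{eq:h1}.

\begin{lemma}\label{lem:limit}
Let $\{W_g^{(m)}\}_{g\in\Gamma}$, $m\in\mathbb N$, be families of unitaries with
\[
\|W^{(m)}_gW^{(m)}_h-\varepsilon_{gh}W^{(m)}_hW^{(m)}_g\|\to0\qquad\text{for all }g\ne h .
\]
Then the channels $\Phi^{(m)}$ defined by \eqref{eq:composite} satisfy $\liminf_m\Smin(\Phi^{(m)})\ge h_1$.
\end{lemma}

For two uses, take $\Omega=\bigotimes_e\Omega_e$, where for $n=N_e$ and $q=\lfloor\sqrt n\rfloor$
\[
\Omega_e=q^{-1/2}\sum_{u=1}^{q}e_u\otimes e_{-u}.
\]
The sums defining $(T\otimes I)\Omega_e$ and $(I\otimes T)\Omega_e$ agree except for one term each, so these vectors are at distance $\sqrt{2/q}$. The $u$th coefficients of $(M^{(n+1)/2}\otimes I)\Omega_e$ and $(I\otimes M^{(n+1)/2})\Omega_e$ have ratio $e^{2\pi\ii u/n}$, so these vectors are at distance at most $2\pi q/n$.

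The number of factors is fixed. Hence \eqref{eq:ricochet}, and with it \eqref{eq:swap}, holds up to an error that tends to zero in norm. The right-hand side of \eqref{eq:swap} still depends, up to a phase, only on the unordered pairs. The Gram matrices in \eqref{eq:gram} have a fixed size, so continuity of their entropy gives
\[
\limsup\Smin(\Phi_N\otimes\Phi_N)\le h_2 .
\]
By Lemma \ref{lem:limit} and \eqref{eq:final}, we can fix the primes so that $\gap(\Phi_N)\ge\Delta+1$. This proves (a).

\subsection{Reduction by the Zak transform}

Up to a phase, each $U_x$ equals $M^{b_x}T^{a_x}$ on $\mathbb C^N$, with $a_x,b_x\in\{0,\dots,N-1\}$. Put $d=N^{-1/2}$ and define shifts on $L^2(\mathbb R)$ by
\[
(\widetilde U_x\psi)(t)=e^{2\pi\ii b_xdt}\,\psi(t-a_xd).
\]
Let $\Phi_\mu$ be the channel that applies $\widetilde U_x$ with probability $p_x$.

\begin{lemma}\label{lem:zak}
We have $\Smin(\Phi_\mu)=\Smin(\Phi_N)$ and $\Smin(\Phi_\mu\otimes\Phi_\mu)=\Smin(\Phi_N\otimes\Phi_N)$. Both infima on the left can be approached with Schwartz functions.
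\end{lemma}

\begin{proof}
We use the decomposition of \cite{hb}. The Zak transform
\[
\mathcal Z_\psi(t,f)=\sum_{m\in\mathbb Z}\psi(t-mNd)\,e^{2\pi\ii mNdf}
\]
satisfies $\mathcal Z_\psi(t+Nd,f)=e^{2\pi\ii Ndf}\mathcal Z_\psi(t,f)$. For $(t,f)$ in the cell $Q=[0,d)^2$, the sequence
\[
[\mathbf z(t,f)]_u=N^{1/4}\,\mathcal Z_\psi(t+ud,f)\,e^{-2\pi\ii udf}
\]
is therefore $N$-periodic in $u$. By Parseval's identity, $\psi\mapsto\mathbf z$ is a unitary map from $L^2(\mathbb R)$ onto $L^2(Q;\mathbb C^N)$. Since $Nd^2=1$, the Zak transform of $\widetilde U_x\psi$ is $e^{2\pi\ii b_xdt}\mathcal Z_\psi(t-a_xd,f)$. Hence $\widetilde U_x$ acts by
\begin{equation}\label{eq:fiber}
\mathbf z(t,f)\ \longmapsto\ e^{2\pi\ii d(b_xt-a_xf)}\,M^{b_x}T^{a_x}\,\mathbf z(t,f).
\end{equation}

Let $\widetilde\Theta$ and $\Theta$ be the Gram matrices \eqref{eq:gram} of the families $\widetilde U_x$ and $M^{b_x}T^{a_x}$. Let $V(t,f)$ be the diagonal unitary matrix formed by the phases in \eqref{eq:fiber}. Then
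\begin{equation}\label{eq:mixture}
\widetilde\Theta(\psi)=\int_Q V^H\,\Theta\Big(\frac{\mathbf z}{\|\mathbf z\|}\Big)\,V\,\|\mathbf z\|^2\,dt\,df ,
\end{equation}
where the integrand is zero if $\mathbf z=0$. Concavity of the entropy gives $S(\widetilde\Theta(\psi))\ge\Smin(\Phi_N)$.

Conversely, let $\mathbf c\in\mathbb C^N$ be a unit vector, and take $\mathbf z(t,f)=w(t,f)\,\mathbf c$, where $w$ is smooth, has unit norm, and has compact support in $(0,\beta)^2$ for some $\beta<d$. The corresponding $\psi$ is a train of narrow pulses weighted by $\mathbf c$, as in \cite{hb} and in the codes of \cite{gkp}. Its pulses are Fourier coefficients in $f$ of smooth functions supported in the interior of $Q$, so $\psi$ is a Schwartz function. As $\beta\to0$, we have $V\to I$ uniformly on the support of $w$, and \eqref{eq:mixture} gives $\widetilde\Theta(\psi)\to\Theta(\mathbf c)$.

For two uses, apply the transform in each variable and repeat both arguments with $\mathbb C^N\otimes\mathbb C^N$ in place of $\mathbb C^N$.
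\end{proof}

Lemma \ref{lem:zak} gives $\gap(\Phi_\mu)\ge\Delta+1$, which proves (b).

\subsection{Gaussian mixtures}

Let $\nu_v$ be the centered isotropic Gaussian distribution of variance $v$ on the time-frequency plane. Then $\mu*\nu_v$ is a finite Gaussian mixture, and $\Phi_{\mu*\nu_v}=\Phi_{\nu_v}\circ\Phi_\mu$. A mixture of unitaries does not decrease entropy, so $\Smin(\Phi_{\mu*\nu_v})\ge\Smin(\Phi_\mu)$.

For two uses, fix a Schwartz probing signal whose output entropy under $\Phi_\mu\otimes\Phi_\mu$ is within $1/2$ of the infimum. As $v\to0$, its output under $\Phi_{\mu*\nu_v}\otimes\Phi_{\mu*\nu_v}$ converges in trace norm to its output under $\Phi_\mu\otimes\Phi_\mu$, and the mean oscillator energy stays bounded. On states of finitely many oscillators with bounded mean energy, the entropy is continuous in trace norm \cite{winter}. For small $v$ we therefore have $\gap(\Phi_{\mu*\nu_v})\ge\gap(\Phi_\mu)-1\ge\Delta$. This proves (c). \qed

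\appendix

\section{Proof of Lemma \ref{lem:cliff}}\label{app:cliff}

For $c\in\mathbb C^k$ write $\gamma(c)=\sum_ac_a\gamma_a$. If $c$ is real, anticommutation gives $\gamma(c)^2=\|c\|^2I$. For complex $c$ it follows that
\[
\|\gamma(c)\|\le\|\operatorname{Re}c\|+\|\operatorname{Im}c\|\le\sqrt2\,\|c\|.
\]
Thus the map $c\mapsto\gamma(c)\varphi$ has norm at most $\sqrt2\|\varphi\|$. The same bound for its adjoint is (i).

An orthogonal change of basis brings $A$ into block diagonal form with blocks $\left(\begin{smallmatrix}0&\kappa_j\\-\kappa_j&0\end{smallmatrix}\right)$, where $|\kappa_j|\le\|A\|$. The transformed generators $\tilde\gamma_a$ are again anticommuting Hermitian unitaries, and
\[
H_A=\frac2k\sum_{j=1}^{k/2}\kappa_jZ_j,\qquad Z_j=\ii\tilde\gamma_{2j-1}\tilde\gamma_{2j}.
\]
The $Z_j$ are commuting Hermitian unitaries, which gives (ii). Every nonempty product of distinct $Z_j$ has trace zero, so under $\tau$ they are independent uniform signs. For $A\in\mathcal A_k$, the squares of the coefficients $2\kappa_j/k$ sum to at most $2/k$. Hoeffding's inequality then gives (iv).

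For (iii), put $A_{aa}=0$ and $A_{ab}=\ip{\psi}{\ii\gamma_a\gamma_b\psi}$ for $a\ne b$. This matrix is real and antisymmetric, and $\ip{\psi}{H_A\psi}=\|A\|_F^2/k$ is the required quantity. For real unit vectors $c,c'$,
\[
|c^TAc'|=\tfrac12\big|\ip{\psi}{(\gamma(c)\gamma(c')-\gamma(c')\gamma(c))\psi}\big|\le1 .
\]
Hence $A\in\mathcal A_k$. \qed

\section{Proof of Lemma \ref{lem:limit}}\label{app:limit}

Let $\mathfrak A$ be the universal $C^*$-algebra generated by unitaries $u_g$, $g\in\Gamma$, subject to $u_gu_h=\varepsilon_{gh}u_hu_g$. For a state $\omega$ on $\mathfrak A$, define the density matrix
\[
[\Theta(\omega)]_{x,y}=\sqrt{p_xp_y}\;\omega(u_x^Hu_y),\qquad u_x=u_{x_r}\cdots u_{x_1}.
\]
We first show that $S(\Theta(\omega))\ge h_1$ for all $\omega$. The left-hand side is concave and weak-$*$ continuous in $\omega$, so it attains its minimum at a pure state. The GNS representation of a pure state is irreducible. Each $u_g^2$ is central, and hence acts as a scalar in this representation. Multiplying the $u_g$ by suitable phases turns them into Hermitian unitaries with the same commutation signs. This changes $\Theta(\omega)$ only by conjugation with a diagonal unitary matrix, so \eqref{eq:h1} applies and gives the claim.

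Now suppose that the lemma is false. Along a subsequence there are then probing signals $\psi_m$ whose output entropies converge to a limit below $h_1$. After passing to a further subsequence, $\ip{\psi_m}{w(W^{(m)})\psi_m}$ converges for each of the countably many words $w$ in the generators and their inverses. The limit is a normalized positive definite function on the free group generated by $\Gamma$. By the hypothesis of the lemma, all matrix coefficients of $u_gu_h-\varepsilon_{gh}u_hu_g$ vanish in its GNS representation. The limit therefore defines a state $\omega$ on $\mathfrak A$, and the Gram matrices of the $\psi_m$ converge to $\Theta(\omega)$. By \eqref{eq:gram}, the output entropies converge to $S(\Theta(\omega))\ge h_1$, a contradiction. \qed

\end{document}
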